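\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[subsection]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}

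\begin{document}

\title[Fourier--Mukai partners and Galois representations]{Fourier--Mukai partners of hyperk\"ahler varieties and Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a hyperk\"ahler variety with $b_2\geq5$, of any deformation type, over a field of characteristic $p>2\dim X$. We prove that every smooth projective variety $Y$ derived equivalent to $X$ is hyperk\"ahler, and that in each degree the $\ell$-adic cohomology groups of $X$ and $Y$ are isomorphic Galois representations. Over a finite field, $X$ and $Y$ have the same zeta function and the same homological motive, as Orlov's conjecture predicts. The result applies to moduli spaces of stable sheaves on K3 surfaces, including supersingular ones.
\end{abstract}

\maketitle

\section*{Introduction}

Orlov conjectured that smooth projective varieties with equivalent derived categories have isomorphic rational motives \cite{Or}. Over a finite field, they should in particular have the same number of points. The difficulty is that a Fourier--Mukai transform mixes cohomological degrees. It determines the Galois representation $\bigoplus_iH^{2i}(\overline X,\Q_\ell(i))$, while the zeta function depends on the individual summands.

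Frei proved that smooth projective moduli spaces of sheaves of the same dimension on a K3 surface have equal zeta functions \cite{Frei}. She observed that Orlov's conjecture would predict this if those spaces were derived equivalent. Here we prove the prediction itself for hyperk\"ahler varieties of any dimension, once the characteristic exceeds twice the dimension.

In characteristic $p$ we use the word \emph{hyperk\"ahler} in the sense of Definition~\ref{def}. It covers the good reductions of hyperk\"ahler varieties whose Hodge numbers do not jump and whose Beauville--Bogomolov and Fujiki data remain nondegenerate. All varieties are smooth, projective and geometrically connected, and derived equivalences are linear over the ground field.

\begin{thm}\label{zeta}
Let $X$ be a hyperk\"ahler variety with $b_2(X)\geq5$ over a finite field of characteristic $p>2\dim X$, and let $Y$ be any variety with $D^b(X)\simeq D^b(Y)$. Then $Z(X,t)=Z(Y,t)$. Moreover, the motives of $X$ and $Y$, with rational coefficients and modulo $\ell$-adic homological equivalence, are isomorphic.
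\end{thm}

Nothing is assumed about $Y$ or about the equivalence, and the field is not extended. In particular $X$ has a rational point if and only if $Y$ does. Over $\Q$ this fails already for hyperk\"ahler fourfolds \cite{AAFH}. Every known deformation type has $b_2\geq7$.

Derived invariance of the zeta function was proved for K3 surfaces by Lieblich and Olsson \cite{LO} and by Huybrechts \cite[Prop.~16.4.6]{HuyK3}. Honigs proved it for abelian varieties and for varieties of dimension at most three \cite{Ho1,Ho2}. Floccari compared the zeta functions of hyperk\"ahler varieties after a finite extension, starting from an isomorphism in degree two \cite{Fl}.

More is known over $\C$. A derived partner of a hyperk\"ahler variety is hyperk\"ahler by Huybrechts and Nieper-Wi\ss kirchen \cite{HNW}, and it has the same rational Hodge structures by Taelman \cite{Tae}. It has the same homological motive by Maulik, Shen and Yin for $K3^{[n]}$-type \cite{MSY}, and by Abuaf in general \cite{Ab}. These results do not give Theorem~\ref{zeta}, because an equivalence in characteristic $p$ is not known to lift to characteristic zero.

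Theorem~\ref{zeta} will come from the proof of a statement over arbitrary fields. Throughout, $\ell\neq p$ is a prime and $\overline X=X\times_k\overline k$.

\begin{thm}\label{main}
Let $X$ be a hyperk\"ahler variety with $b_2(X)\geq5$ over a field $k$ of characteristic $p>2\dim X$, and let $Y$ be any variety over $k$ with $D^b(X)\simeq D^b(Y)$. Then $Y$ is hyperk\"ahler and has the same Hodge numbers as $X$, and for every $m$ there is an isomorphism of $\Gal(\overline k/k)$-representations
\[H^m(\overline X,\Q_\ell)\cong H^m(\overline Y,\Q_\ell).\]
\end{thm}

Combining this with Proposition~\ref{moduli} and \cite[Thm.~2]{Frei} extends Frei's theorem from moduli spaces to all of their derived partners.

\begin{cor}
Let $M$ be a smooth projective moduli space of stable sheaves on a K3 surface $S$ as in \cite{Frei}, of dimension $2n$, over a field of characteristic $p>4n$. Every variety derived equivalent to $M$ has, in each degree, the same $\ell$-adic Galois representation as the Hilbert scheme $S^{[n]}$.
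\end{cor}

We do not treat $p\leq2\dim X$, and we do not prove Orlov's conjecture for Chow motives.

The proof does not lift the equivalence. We show instead that, after a twist by a divisor class, the Fourier--Mukai transform puts the degree filtrations of $X$ and $Y$ in opposite position. This is an open condition, so it can be checked modulo $p$, where Hochschild cohomology acts. The remaining problem is to choose the divisor class Galois invariant. For this we lift the transforms of line bundles on $Y$ one at a time, each to its own lift of $X$, and use the theory of atomic objects of Markman \cite{Ma24} and Beckmann \cite{Be}. The idea of twisting the kernel is Orlov's \cite{Or}. The use of $\HH^2$ follows \cite{HNW,Tae}, and ranks of powers of Hochschild operators are also used in \cite{Ab}.

\subsection*{Outline} Section~\ref{s:hk} defines hyperk\"ahler varieties in characteristic $p$, constructs lifts, and checks the definition for moduli spaces. Section~\ref{s:hh} describes their Hochschild cohomology. In Section~\ref{s:opp} we show that $Y$ is hyperk\"ahler and give a criterion for the filtrations to be opposite. In Section~\ref{s:inv} we meet this criterion with a Galois invariant class. Section~\ref{s:iso} passes to $\ell$-adic cohomology and proves both theorems.

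\section{Hyperk\"ahler varieties in positive characteristic}\label{s:hk}

All our data descend to a finitely generated field, so we assume that $k$ is finitely generated. Let $W$ be the ring of Witt vectors of $\overline k$ and $K$ its fraction field. Finite extensions of $K$ then embed in $\C$. In Sections~\ref{s:hk}--\ref{s:opp} we work over $\overline k$ and omit the bars. We write $H^{i,j}=H^j(\Omega^i)$, and $\Fil$ for the Hodge filtration on de Rham cohomology. The symbol $\doteq$ means equality up to a nonzero constant.

\begin{define}\label{def}
A variety $X$ of dimension $2n$ in characteristic $p>4n$ is \emph{hyperk\"ahler} if the following hold over $\overline k$.
\begin{enumerate}[(a)]
\item The canonical bundle is trivial, $h^{0,j}=1$ for even $j\leq2n$, and $h^{0,j}=0$ for odd $j$.
\item The sum of the Hodge numbers equals the sum of the Betti numbers.
\item There are $\sigma\in H^{2,0}$ and $\tau\in H^{0,2}$ with $\int\sigma^n\tau^n\neq0$ such that the quadratic form $\int y^2\sigma^{n-1}\tau^{n-1}$ on $H^{1,1}$ is nondegenerate.
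\end{enumerate}
\end{define}

Over $\C$ these conditions characterize the projective irreducible symplectic manifolds, since simple connectedness follows from \cite[Prop.~A.1]{HNW}. A hyperk\"ahler variety over a number field has hyperk\"ahler reduction at almost all primes.

\begin{lemma}\label{MO}
If a variety satisfies \textup{(b)}, then its crystalline cohomology is torsion-free, its Hodge--de Rham spectral sequence degenerates, and
\[\sum_{i+j=m}(i-j)h^{i,j}=0\qquad\text{for every }m.\]
\end{lemma}

\begin{proof}
We have $b_m=\rk H^m_\crys\leq\dim H^m_\dR\leq\sum_{i+j=m}h^{i,j}$, and (b) forces equality. This gives the first two claims. For the last we may specialize to a finite field $\F_q$ without changing the Hodge numbers. The determinant of Frobenius on $H^m_\crys$ is $\pm q^{mb_m/2}$ \cite{KM}. By the theorem of Mazur and Ogus \cite[Thm.~8.26]{BO}, its $q$-adic valuation is $\sum_i i\,h^{i,m-i}$.
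\end{proof}

Let $X$ be hyperk\"ahler. By Lemma~\ref{MO}, $h^{1,0}=0$ and $h^{2,0}=1$. The form $\sigma$ is symplectic, because $\sigma^n$ is a nonzero section of a trivial line bundle. For $u\in H^1(T_X)$ and $y\in H^{1,1}$, contracting $u$ with $y\sigma^n=0$ gives $(u\ip y)\sigma^n\doteq y(u\ip\sigma)\sigma^{n-1}$. So the isomorphism $u\mapsto u\ip\sigma$ identifies the pairing
\begin{equation}\label{pair}
H^1(T_X)\times H^{1,1}\longrightarrow H^{0,2},\qquad(u,y)\longmapsto u\ip y,
\end{equation}
with a nonzero multiple of the pairing in (c). In particular \eqref{pair} is perfect.

We will also use the injection
\begin{equation}\label{pic}
c_1\colon\Pic(X)/p\hookrightarrow H^2_\dR(X).
\end{equation}
As in \cite[Prop.~1.4]{De}, it is the composite of the maps
\[\Pic(X)/p\to H^1(\Omega^1_{\log})\to H^1(Z\Omega^1)\to\mathbb H^2(\Omega^{\geq1})\to H^2_\dR,\]
which are injective because $h^{1,0}=h^{0,1}=0$.

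\begin{lemma}\label{form}
Let $X$ have dimension $2n$ with $p>4n$, and satisfy \textup{(a)} and \textup{(b)}. Suppose that $\int x^{2n}=c\,q_0(x)^n$ on $H^2_\crys(X/W)$, where $q_0$ is a quadratic form over $W$ not divisible by $p$. Then \textup{(c)} holds if and only if $c$ is a unit and $q_0$ is perfect. In that case the reduction of $q_0$ on $\Fil^1H^2_\dR$ factors through $H^{1,1}$, where it is a nonzero multiple of the form in \textup{(c)}.
\end{lemma}

\begin{proof}
Gauss's lemma gives $c\in W$, and under either condition $c$ is a unit. Split the Hodge filtration and write $x=a\sigma+y+b\tau$ in $H^2_\dR$. Give the variables $a,y,b$ the weights $1,0,-1$. Then $\int x^{2n}$ has no terms of positive weight, and its part of weight zero is computed in Hodge cohomology. Hence $q_0\bmod p$ has no terms of positive weight. Write its part of weight zero as $\kappa ab+q_1(y)$. The form $q_0$ is perfect exactly when $\kappa\neq0$ and $q_1$ is nondegenerate. Comparing coefficients gives
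\[\textstyle\int\sigma^n\tau^n\doteq\kappa^n,\qquad\int y^2\sigma^{n-1}\tau^{n-1}\doteq\kappa^{n-1}q_1(y).\qedhere\]
\end{proof}

A \emph{lift} of $X$ will mean a smooth projective scheme $\cX$ with special fiber $X$ over the ring of integers $V$ of a finite extension of $K$, together with an embedding $V\subset\C$. It gives a ring isomorphism $H^*_\crys(X/W)\otimes\C\cong H^*(\cX_\C,\C)$, which we normalize to respect Chern classes and cycle classes.

\begin{prop}\label{lift}
Let $X$ be hyperk\"ahler with $b_2\geq5$, and let $L$ be an ample line bundle that is not a $p$th power.
\begin{enumerate}[(i)]
\item There is a lift of $X$ to which $L$ extends. For any lift, the modules $H^j(\Omega^i_{\cX/V})$ are free and commute with base change, and $\cX_\C$ is hyperk\"ahler.
\item Let $E\in D^b(X)$ have $\dim\Ext^i(E,E)=h^{0,i}(X)$ for all $i\leq2$. Suppose that along some $u\in H^1(T_X)$ the bundle $L$ deforms to first order and $E$ does not. Then there is a lift to which both $L$ and $E$ extend.
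\end{enumerate}
\end{prop}

The argument is modeled on Deligne's for K3 surfaces \cite{De}.

\begin{proof}
Brantner and Taelman show that a variety with trivial canonical bundle, torsion-free crystalline cohomology and degenerate Hodge--de Rham spectral sequence has unobstructed deformations over $W$ \cite[Thm.~A]{BT}. As $H^0(T_X)=0$, there is a universal deformation of $X$ over $R=W[[t_1,\dots,t_{b_2-2}]]$.

For both $L$ and $E$, deformations are unique when they exist, and obstructions lie in a one-dimensional space \cite[Thm.~3.1.1]{Li}. So the loci to which they extend are each cut out by one equation, say $g$ and $f$ respectively. The hypothesis in (ii) says that $dg(u)=0$ and $df(u)\neq0$. Put $R'=R$ in (i) and $R'=R/f$ in (ii). Then $R'=W[[s_1,\dots,s_d]]$ with $d\geq b_2-3$. Let $T\subset H^1(T_X)$ be its tangent space.

We claim that $g\neq0$ in $R'/p$. Suppose otherwise. Then $dg$ vanishes on $T$, and hence on all of $H^1(T_X)$. By \eqref{pair} and \eqref{pic}, $c_1(L)$ is a nonzero element of $\Fil^2H^2_\dR(X)$.

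Restrict the family to $R'/(p,s_1^p,\dots,s_d^p)$. Its de Rham cohomology is free by crystalline base change. Counting lengths shows that its Hodge cohomology is free and that the spectral sequence degenerates. The Chern class of the extension of $L$ is a horizontal section of $\Fil^1$. In a splitting $\Fil^1=\Fil^2\oplus\gr^1$ it has the form $a\sigma+y$, with $a(0)\neq0$ and $y(0)=0$. For coordinate vector fields $\partial,\partial'$, identified with their Kodaira--Spencer classes, horizontality gives
\[(\partial y)(0)=-a(0)\,\partial\ip\sigma,\qquad\partial'\ip y=0.\]
Differentiating the second equation at the origin gives $\partial'\ip(\partial\ip\sigma)=0$. So $T$ is isotropic for a perfect pairing on $H^1(T_X)$, and $b_2-3\leq(b_2-2)/2$. This contradicts $b_2\geq5$.

Thus $R'/g$ is flat over $W$ and has a point with values in some $V$. The formal lift is algebraic because $L$ is ample, and the formal lift of $E$ is algebraic by \cite[Prop.~3.6.1]{Li}.

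For any lift, (b) and semicontinuity show that both fibers have the same Hodge numbers. This gives freeness and base change. Conditions (a)--(c) then pass to $\cX_\C$.
\end{proof}

\begin{prop}\label{moduli}
Let $S$ be a K3 surface, $v$ an effective primitive Mukai vector with $v^2=2n-2\geq0$, and $H$ a polarization for which all semistable sheaves with Mukai vector $v$ are stable. If $p>4n$, then $M=M_H(S,v)$ is hyperk\"ahler, with $b_2\geq22$.
\end{prop}

\begin{proof}
For $n=1$, $M$ is a K3 surface. Let $n\geq2$. As in \cite[Secs.~1 and 2]{Frei}, lift $(S,H,v)$ and $M$ to characteristic zero, with geometric generic fibers $S'$ and $M'$.

Since $p\nmid v^2$, there is a sufficiently positive vector bundle $G$ on $S'$ such that $w=h^0(G\otimes E)$ is constant and prime to $p$ for $E\in M'$. Let $\pi\colon B\to M'$ be the Brauer--Severi variety with fibers $\mathbb PH^0(G\otimes E)$. There is a universal sheaf $\mathcal U$ on $S'\times B$. Markman's computation \cite[Thm.~1 and Lem.~4]{Ma02} gives
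\[[B\times_{M'}B]=c_{2n}\bigl(-R\mathcal Hom_{S'}(\mathcal U,\mathcal U)\bigr)\]
in the Chow ring of $B\times B$. Multiply by $c_{w-1}(T_\pi)$ on each factor and push forward to $M'\times M'$. The left side becomes $w^2[\Delta_{M'}]$.

We expand the right side by Grothendieck--Riemann--Roch, which holds here with coefficients in $\Z_{(p)}$ because $p>2n+3$ \cite{Pa}. As in \cite{Bu}, this writes $[\Delta_{M'}]$ as a $\Z_{(p)}$-linear combination of correspondences that factor through powers of $S'$. The relation specializes to $M$ and $S$. So the crystalline cohomology and the Hodge--de Rham spectral sequence of $M$ are direct summands of sums of those of powers of $S$. This proves (b). Condition (a) and $b_2=23$ then follow from $M'$, which is of $K3^{[n]}$-type.

The Mukai map is likewise given by a cycle with coefficients in $\Z_{(p)}$. So it sends the crystalline lattice $v^\perp$ into $H^2_\crys(M/W)$. Rationally it is an isomorphism, and the form $q_0$ transported from $v^\perp$ satisfies $\int x^{2n}=\frac{(2n)!}{2^nn!}q_0(x)^n$ \cite{OG,Yo}. The constant is a unit, so $q_0$ is integral on $H^2_\crys(M/W)$ by Gauss's lemma. It is perfect on the sublattice $v^\perp$ because $p\nmid v^2$, so it is perfect. Lemma~\ref{form} gives (c).
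\end{proof}

\section{Hochschild cohomology}\label{s:hh}

From now on $X$ is hyperk\"ahler of dimension $2n$ with $b_2\geq5$, and $\Phi\colon D^b(X)\to D^b(Y)$ is an equivalence with Fourier--Mukai kernel $\mathcal P$. Then $Y$ has dimension $2n$ and trivial canonical bundle. We write $v(E)=\ch(E)\sqrt{\td}$. As $p>4n$, Mukai vectors on $X$, $Y$ and $X\times Y$ have no $p$ in their denominators.

Let $Z$ be $X$ or $Y$. The graded commutative algebra $\HH^*(Z)=\Ext^*(\cO_\Delta,\cO_\Delta)$ acts on $\HH_*(Z)=\mathbb H^{-*}(L\Delta^*\cO_\Delta)$. The Hochschild--Kostant--Rosenberg isomorphisms hold in dimension less than $p$ \cite{Ye}. We identify
\[\HH_s(Z)=\bigoplus_{i-j=s}H^{i,j}(Z)\]
by that isomorphism followed by multiplication by $\sqrt{\td_Z}$. We use the following standard facts.

\begin{enumerate}[(F1)]
\item The filtration $F^i=\bigoplus_{i'\geq i}H^{i',*}$ comes from the truncations of $L\Delta^*\cO_\Delta$. So $\xi\in\HH^2(Z)$ sends $F^i$ to $F^{i-2}$. It acts on $\gr_F$ by contraction with its image $\overline\xi\in H^0(\bigwedge^2T_Z)$, which we call its \emph{symbol}.
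\item The local-to-global filtration of $\HH^*(Z)$ is multiplicative, with graded algebra $\bigoplus H^j(\bigwedge^iT_Z)$. The subalgebra $H^*(\cO_Z)\subset\HH^*(Z)$ acts by cup product.
\item Each $E\in D^b(Z)$ has an evaluation map $\HH^*(Z)\to\Ext^*(E,E)$. Up to sign, it sends $u\in H^1(T_Z)$ to the obstruction to deforming $E$ along $u$ \cite{HT}.
\item The equivalence $\Phi$ identifies the algebras $\HH^*$, the modules $\HH_*$, and the evaluation maps of $X$ and $Y$.
\end{enumerate}

The next statements are theorems of Macr\`i and Stellari \cite{MS} and of Calaque, Rossi and Van den Bergh \cite{CRV} in characteristic zero. To obtain them here it suffices to lift $X$.

\begin{prop}\label{HKR}\leavevmode
\begin{enumerate}[(i)]
\item The map induced by $\Phi$ on $\HH_*$ is $\Phi^H(a)=p_{Y*}\bigl(p_X^*a\cdot v(\mathcal P)\bigr)$.
\item There is an isomorphism $\HH^*(X)\cong\bigoplus H^j(\bigwedge^iT_X)$, equal to the usual one on $H^1(T_X)$ and $H^2(\cO_X)$, under which the action on $\HH_*(X)$ is contraction.
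\end{enumerate}
\end{prop}

\begin{proof}
Take a lift $\cX/V$. By Proposition~\ref{lift} its Hochschild homology and cohomology are free over $V$ and commute with base change. So an identity between maps defined over $V$ holds on $X$ as soon as it holds on $\cX_\C$.

For (ii), apply this to the Hochschild--Kostant--Rosenberg isomorphism twisted by $\sqrt{\td}$, using \cite{CRV}. The twist does not affect $H^1(T_X)$ or $H^2(\cO_X)$ because $c_1(X)=0$.

For (i), factor $\Phi$ as pullback to $X\times Y$, tensor product with $\mathcal P$, and pushforward to $Y$. In the untwisted coordinates these induce pullback, multiplication by $\ch(\mathcal P)$, and $\mathrm{Tr}_X\otimes\mathrm{id}$, where $\mathrm{Tr}_X\colon\HH_0(X)\to\overline k$ is induced by $R\Gamma$. These descriptions are formal and need only $p>\dim X\times Y$; see \cite{Ca,Sh,Ra}. It remains to know that $\mathrm{Tr}_X(a)=\int a\cdot\td_X$. This holds on $\cX_\C$ \cite{Ra}, hence on $X$.
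\end{proof}

Since $Rp_{X*}(\mathcal P\otimes p_Y^*\Phi(E)^\vee)\cong E^\vee$, Grothendieck--Riemann--Roch gives
\begin{equation}\label{adj}
\int_Xa\cdot v(E^\vee)=\int_Y\Phi^H(a)\cdot v(\Phi(E)^\vee).
\end{equation}
The Riemann--Roch identity used here holds in the torsion-free group $H^*_\crys(X/W)$, so it also holds in Hodge cohomology.

By Proposition~\ref{HKR}(ii),
\[\HH^2(X)=\overline k\alpha\oplus H^1(T_X)\oplus\overline k\beta,\]
where $\alpha$ acts by contraction with $\sigma^{-1}$ and $\beta$ by multiplication by $\tau$. Also $\HH_*(X)$ is the free $\HH^*(X)$-module generated by $\sigma^n$.

For $x\in H^{1,1}(X)$, acting by multiplication, the commutator $[x,\alpha]$ is contraction with a class $x^\sharp\in H^1(T_X)$. Up to sign, $x\mapsto x^\sharp$ is the isomorphism given by $\sigma$. Next, $\frac12[x,[x,\alpha]]=Q(x)\beta$, where $Q(x)\tau=-\frac12x^\sharp\ip x$. By \eqref{pair}, $Q$ is a nonzero multiple of the form in Definition~\ref{def}(c). Thus $e^x\alpha e^{-x}$ is the action of
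\[\xi_x=\alpha+x^\sharp+Q(x)\beta.\]
Because $x\sigma^n=0$, we have
\begin{equation}\label{exp}
\xi_x^n\cdot\sigma^n\doteq e^x.
\end{equation}
We give $\HH^2(X)$ the nondegenerate quadratic form $\widetilde Q(r\alpha+x^\sharp+s\beta)=Q(x)-rs$, with bilinear form $\langle\ ,\ \rangle$.

\begin{lemma}\label{fujiki}
For $\xi\in\HH^2(X)$ we have $\xi^{2n}\doteq\widetilde Q(\xi)^n$ in $\HH^{4n}(X)\cong\overline k$.
\end{lemma}

\begin{proof}
Since $\alpha^{n+1}=0$, we have $\xi_x^{n+1}=0$. The multiples of the $\xi_x$ are dense in the irreducible quadric $\widetilde Q=0$, so $\xi^{n+1}=0$ on this quadric. By the binomial formula, the polynomial $\xi^{2n}$ vanishes to order at least $n$ along it. So it is a constant multiple of $\widetilde Q^n$. The constant is nonzero because $\alpha^n\beta^n\cdot\sigma^n\doteq\tau^n$.
\end{proof}

\section{Opposite filtrations}\label{s:opp}

We identify $\HH^*(X)$ with $\HH^*(Y)$ through $\Phi$. In any cohomology theory, $H^{\leq m}$ denotes the sum of the groups of total degree at most $m$, and similarly for $H^{\geq m}$ and $H^{>m}$.

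\begin{prop}\label{opp}
The variety $Y$ is hyperk\"ahler and has the same Hodge numbers as $X$. A generator $\tau_Y$ of $H^2(\cO_Y)$ satisfies $\widetilde Q(\tau_Y)=0$. In Hodge cohomology the following hold for all $m$.
\begin{enumerate}[(i)]
\item If $\langle\xi_x,\tau_Y\rangle\neq0$, then $\Phi^H(e^xH^{\leq m}(X))$ is complementary to $H^{>m}(Y)$.
\item If $\langle\beta,\tau_Y\rangle\neq0$, then $\Phi^H(H^{\geq4n-m}(X))$ is complementary to $H^{>m}(Y)$.
\end{enumerate}
\end{prop}

We need two lemmas. The first is linear algebra.

\begin{lemma}\label{linear}
Let $H=\bigoplus H_i$ be a finite-dimensional graded vector space with a finite decreasing filtration $F$. Let $\xi$ be an endomorphism with $\xi H_i\subset H_{i-2}$ and $\xi F^i\subset F^{i-2}$. Suppose that $(\gr\xi)^j\colon\gr_F^{n+j}\to\gr_F^{n-j}$ is bijective for all $j\geq0$, and that
\[\sum_i(i-n)^2\dim H_i=\sum_i(i-n)^2\dim\gr_F^i.\]
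Then $H=H_{\leq i}\oplus F^{i+1}$ for every $i$.
\end{lemma}

\begin{proof}
Put $\rho(\xi)=2\sum_{j\geq1}j\rk(\xi^j)$. Decompose $H$ into homogeneous Jordan chains. A chain of length $s$ whose degrees are centered at $n+c$ contributes $(s^3-s)/3$ to $\rho(\xi)$. It contributes $(s^3-s)/3+sc^2$ to $\sum(i-n)^2\dim H_i$. The chains of $\gr\xi$ are centered at $n$, and $\rk(\gr\xi)^j\leq\rk\xi^j$. Hence
\[\sum(i-n)^2\dim\gr_F^i=\rho(\gr\xi)\leq\rho(\xi)\leq\sum(i-n)^2\dim H_i.\]
Equality holds throughout. So the chains of $\xi$ are centered at $n$, and $\xi$ and $\gr\xi$ have the same Jordan type. In particular $\gr(\ker\xi^j)=\ker(\gr\xi)^j$ and $\dim H_i=\dim\gr_F^i$.

Since the chains are centered,
\[H_{\leq n+l}=\sum_{j\geq\max(0,-l)}\xi^j(\ker\xi^{2j+l+1}),\]
and the same formula for $\gr\xi$ gives $\gr_F^{\leq n+l}$. For any subspace $U$ we have $\gr(\xi^jU)\supset(\gr\xi)^j\gr U$. Thus $\gr(H_{\leq i})\supset\gr_F^{\leq i}$. The dimensions agree, so this is an equality, which is the assertion.
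\end{proof}

The second lemma collects what we use over $\C$. Part (ii) is due to Markman \cite{Ma24} and Beckmann \cite{Be}.

\begin{lemma}\label{atomic}
Let $Z$ be a complex hyperk\"ahler variety of dimension $2n$ with an ample class $L$. Let $q$ be a positive rational multiple of the Beauville--Bogomolov form, with bilinear form $(\ ,\ )$. Let $E\in D^b(Z)$.
\begin{enumerate}[(i)]
\item If $\Ext^2(E,E)=0$, then $v(E)$ is an $L$-primitive class of type $(n,n)$.
\item If $\dim\Ext^2(E,E)\leq1$, there are $c,r,s\in\Q$ and $\lambda\in\Pic(Z)_\Q$ such that
\[\int e^xv(E^\vee)=c\bigl(r\,q(x)+(\lambda,x)+s\bigr)^n\qquad\text{for all }x\in H^2(Z,\C).\]
If this polynomial is nonzero and $r=s=(\lambda,L)=0$, then $v(E)$ is an $L$-primitive class of type $(n,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v=v(E)$. The map $\xi\mapsto\xi\cdot v$ on $\HH^2(Z)$ factors through $\Ext^2(E,E)$ \cite{Hu}.

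Suppose it is zero. Then $v$ is killed by contraction with $\sigma^{-1}$ and by multiplication by $\overline\sigma$. As $v$ is real, $\sigma v=0$ too. The commutator of $\sigma$ and $\sigma^{-1}$ acts on $H^{i,j}$ by a fixed nonzero multiple of $i-n$, so $v$ has type $(n,n)$. Contracting $\sigma v=0$ with $u\in H^1(T_Z)$ gives $(u\ip\sigma)v=0$. Thus all of $H^2$ kills $v$. This proves (i), and (ii) with $c=0$.

Suppose the map has rank one. The Looijenga--Lunts--Verbitsky algebra $\mathfrak g$ of $Z$ is the orthogonal Lie algebra of the Mukai extension $\widetilde H=\Q\oplus H^2(Z,\Q)\oplus\Q$ \cite{LL}. By \cite[Def.~1.1 and Thm.~1.2]{Be}, the annihilator of $v$ in $\mathfrak g$ equals that of a nonzero vector $\widetilde v\in\widetilde H$. The Hodge operator lies in $\mathfrak g_\C$ and kills $v$, so $\widetilde v$ is a Hodge class.

The subalgebra generated by $H^2$ is a quotient of $\mathrm{Sym}^n\widetilde H$ as a $\mathfrak g$-module, and $e^x$ is the image of the $n$th power of the isotropic vector $(1,x,q(x)/2)$. Pairing with $v$ therefore gives a function of degree $n$ on the isotropic cone that is invariant under the connected stabilizer of $\widetilde v$. By Witt's theorem it is a multiple of the $n$th power of the pairing with $\widetilde v$. This is the stated formula, and $r,\lambda,s$ are the coordinates of $\widetilde v$ up to nonzero factors. If $r=s=(\lambda,L)=0$, then the degree operator and multiplication by $L$ kill $\widetilde v$, so they kill $v$.
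\end{proof}

\begin{proof}[Proof of Proposition~\ref{opp}]
The total dimensions of Hochschild homology and of $\ell$-adic cohomology are derived invariants. So $Y$ satisfies Definition~\ref{def}(b).

We first show that $H^2(\cO_Y)\neq0$. Suppose it vanishes. Let $A$ be ample on $Y$ and put $E_j=\Phi^{-1}(A^j)$. Then $\Ext^2(E_j,E_j)=0$, so all the $E_j$ extend to a fixed lift of $X$ \cite{Li}. By Lemma~\ref{atomic}(i) their Mukai vectors on $\cX_\C$ are real primitive classes of type $(n,n)$. The intersection form is definite on such classes. The Cauchy--Schwarz inequality gives $|\chi(A^j)|=|\chi(E_0,E_j)|\leq|\chi(\cO_Y)|$ for all $j$, which is absurd.

Let $0\neq\tau_Y\in H^2(\cO_Y)$. Since $\tau_Y^{2n}=0$, Lemma~\ref{fujiki} gives $\widetilde Q(\tau_Y)=0$ and then $\tau_Y^n\xi^n\doteq\langle\xi,\tau_Y\rangle^n$. In particular $\tau_Y^n\neq0$. This holds for every nonzero class in $H^2(\cO_Y)$, and $H^{2n}(\cO_Y)$ is a line, so $h^{0,2}(Y)=1$. By (F2), $\tau_Y^n\xi^n=\tau_Y^n\wedge\overline\xi{}^n$, where $\overline\xi$ is the symbol on $Y$. Therefore
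\begin{equation}\label{symbol}
\overline\xi\text{ is everywhere nondegenerate on }Y\iff\langle\xi,\tau_Y\rangle\neq0.
\end{equation}
So $Y$ has a symplectic form.

For $Z=X$ or $Y$ we now have $h^{i,j}=h^{2n-i,j}$, so $\sum(i-n)(j-n)h^{i,j}=0$. Lemma~\ref{MO} gives $\sum(i-j)(i+j-2n)h^{i,j}=0$. Together these yield
\begin{equation}\label{moment}
\sum_{i,j}(i-n)^2h^{i,j}=\sum_{i,j}(j-n)^2h^{i,j}=\frac12\sum_ss^2\dim\HH_s(Z).
\end{equation}
The right side is the same for $X$ and $Y$.

Apply Lemma~\ref{linear} to $H=\HH_*(Y)$ with the filtration $F$ of (F1). In case (i) take $\xi=\xi_x$ and $H_i=\Phi^H(e^xH^{i,*}(X))$. In case (ii) take $\xi=\beta$ and $H_i=\Phi^H(H^{*,2n-i}(X))$. By \eqref{symbol} and $p>2n$, contraction with $\overline\xi{}^j$ is an isomorphism $\Omega_Y^{n+j}\to\Omega_Y^{n-j}$. The numerical hypothesis is \eqref{moment}. So $H=H_{\leq i}\oplus F^{i+1}$. Both summands are graded by Hochschild degree. Taking $i=\lfloor(m+s)/2\rfloor$ in $\HH_s$ gives (i) and (ii). The hypothesis of (i) holds for general $x$, so $X$ and $Y$ have the same Hodge numbers.

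It remains to check the nondegeneracy in Definition~\ref{def}(c) for $Y$. The space $H^0(\bigwedge^2T_Y)$ is a line, so by \eqref{symbol} the kernel of the symbol map is $\tau_Y^\perp$. Choose an isotropic $\eta$ with $\langle\eta,\tau_Y\rangle\neq0$. The orthogonal complement $U$ of $\eta$ and $\tau_Y$ maps isomorphically onto the graded piece $H^1(T_Y)$. Lemma~\ref{fujiki} gives $u^2\eta^{n-1}\tau_Y^{n-1}\doteq\widetilde Q(u)$ for $u\in U$, and this form is nondegenerate. The product lies in the last step of the filtration (F2), so it is a wedge product of polyvector fields. Identifying $T_Y$ with $\Omega^1_Y$ by $\overline\eta$ turns it into the form in (c).
\end{proof}

\section{A Galois invariant class}\label{s:inv}

Now let $X$, $Y$ and $\Phi$ be defined over $k$, and keep the notation above for their base changes. Let $\Num(\overline X)$ be the group of divisors modulo numerical equivalence, and put
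\[N_X=\Num(\overline X)^{\Gal(\overline k/k)}.\]
We map $N_X\otimes\overline k$ to $H^{1,1}(\overline X)$ by the first Chern class. This map need not be injective, and $Q$ may vanish on its image.

\begin{prop}\label{inv}
Either $\langle\beta,\tau_Y\rangle\neq0$, or $\langle\xi_\lambda,\tau_Y\rangle\neq0$ for some $\lambda\in N_X\otimes\overline k$.
\end{prop}

We will extract a divisor class from a Mukai vector by taking an $n$th root. This class is Galois invariant only up to sign, and the Hodge--Riemann relations will control the sign.

\begin{proof}
Suppose both assertions fail. Then $\tau_Y$ is orthogonal to $\alpha=\xi_0$ and to $\beta$. So $\tau_Y=y^\sharp$ for a class $y\in H^{1,1}(\overline X)$ satisfying
\begin{equation}\label{bad}
Q(y)=0,\qquad y\perp c_1(N_X).
\end{equation}
Choose an ample class $L\in N_X$ not divisible by $p$. On $H^2_\crys(\overline X/W)\otimes K$ put
\[q(x)=(2n-1)\frac{\int x^2L^{2n-2}}{\int L^{2n}}-(2n-2)\left(\frac{\int xL^{2n-1}}{\int L^{2n}}\right)^2.\]
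On any lift of $(\overline X,L)$ this is the Beauville--Bogomolov form, scaled so that $q(L)=1$. On $\Num(\overline X)_\Q$ it is rational and Galois invariant, and by the Hodge index theorem it is negative definite on $L^\perp$. By the Fujiki relation, Lemma~\ref{form} applies to a suitable multiple $q_0=p^eq$.

Let $A$ be an ample line bundle on $Y$ over $k$. For $j\geq0$ put $E_j=\Phi^{-1}(A^j)$ and
\[P_j(x)=\int e^xv(E_j^\vee),\qquad x\in H^2_\crys(\overline X/W).\]
This is a polynomial in $x$ with coefficients in $W$. Its reduction on $\Fil^1H^2_\dR$ is computed by the same formula in Hodge cohomology. We write $\overline P_j$ for the resulting polynomial on $H^{1,1}$.

\smallskip\noindent\emph{Step 1: $\overline P_j(ty)$ is not constant in $t$.}
We have $\xi_{ty}=\alpha+t\tau_Y$. By \eqref{adj} and \eqref{exp},
\[\overline P_j(ty)\doteq\int_Y\bigl((\alpha+t\tau_Y)^n\cdot\Phi^H(\sigma^n)\bigr)\,v(A^{-j}).\]
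Here $\Phi^H(\sigma^n)$ generates $\HH_{2n}(\overline Y)=H^{2n,0}(\overline Y)$. The coefficient of $t^n$ is $\int_Y\tau_Y^n\Phi^H(\sigma^n)$, which is nonzero.

\smallskip\noindent\emph{Step 2: $P_j$ is a multiple of an $n$th power.}
We have $\Ext^*(E_j,E_j)=H^*(\cO_{\overline Y})$ over $\overline k$. By (F3) and (F4), the obstruction to deforming $E_j$ along $y^\sharp$ is $\pm\tau_Y\neq0$. By \eqref{bad}, $L$ does deform along $y^\sharp$. Proposition~\ref{lift}(ii) gives a lift $\cX_j$ to which $L$ and $E_j$ extend. By semicontinuity Lemma~\ref{atomic}(ii) applies on $(\cX_j)_\C$. Specializing the divisor class it provides, we obtain
\[P_j=c_jf_j^n,\qquad f_j(x)=r_j\,q(x)+(\lambda_j,x)+s_j,\]
with $c_j,r_j,s_j\in\Q$ and $\lambda_j\in\Num(\overline X)_\Q$. By Step 1, $P_j\neq0$.

Since $E_j$ is defined over $k$, the restriction of $P_j$ to $\Num(\overline X)_\Q$ is Galois invariant. So every Galois element sends $(r_j,\lambda_j,s_j)$ to $\pm(r_j,\lambda_j,s_j)$.

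\smallskip\noindent\emph{Step 3: the sign $-1$ occurs for every $j$.}
Suppose that $\lambda_j$ is Galois invariant. Rescale $f_j$ so that its coefficients lie in $W$ and are not all divisible by $p$. Then $c_j\in W$ by Gauss's lemma. The quadratic part of $f_j$ is a $W$-multiple of $q_0$. The linear part is a multiple of the $q_0$-pairing with a class $\lambda\in N_X$ not divisible by $p$. By \eqref{pic} and the perfectness of $q_0$, this pairing is nonzero modulo $p$, so the multiplier lies in $W$. By \eqref{bad} and Lemma~\ref{form}, both parts vanish modulo $p$ on the multiples of $y$. Hence $\overline P_j(ty)$ is constant, contrary to Step 1.

So some Galois element acts on $(r_j,\lambda_j,s_j)$ by $-1$. It fixes $r_j$, $s_j$ and $L$, and therefore
\begin{equation}\label{neg}
P_j(x)=c_j(\lambda_j,x)^n,\qquad(\lambda_j,L)=0,\qquad q(\lambda_j)<0.
\end{equation}

\smallskip\noindent\emph{Step 4: $P_j$ is independent of $j$.}
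For $x\in L^\perp\subset H^2_\crys\otimes K$, let $(x^n)_0$ be the $L$-primitive part of $x^n$. On a lift, the orthogonal Lie algebra of $H^2$ acts on the cohomology ring by derivations \cite[Prop.~4.5]{LL}. So $\int((x^n)_0)^2$ is invariant under $\mathfrak{so}(L^\perp)$, and it equals $Cq(x)^n$ for a constant $C\in K$ depending only on $(\overline X,L)$. Evaluating at $\lambda_j$, which is a rational class on $(\cX_j)_\C$, shows that $C\in\Q$.

By Lemma~\ref{atomic}(ii), $v(E_j)$ is a real primitive class of type $(n,n)$ on $(\cX_j)_\C$. Its square is $\pm\chi(\cO_Y)$. The Hodge--Riemann relations and the Cauchy--Schwarz inequality give
\[|c_j|\,|q(\lambda_j)|^n=|P_j(\lambda_j)|=\frac1{n!}\left|\int(\lambda_j^n)_0\,v(E_j)\right|\leq C'|q(\lambda_j)|^{n/2},\]
with $C'$ independent of $j$. A second use of the inequality, now on $L^\perp\subset\Num(\overline X)_\Q$, gives $|P_j(x)|\leq C'|q(x)|^{n/2}$ there.

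For fixed $x$, the value $P_j(x)$ is a polynomial in $j$, by \eqref{adj}. Being bounded, it is constant. By \eqref{neg}, every $P_j$ factors through the orthogonal projection onto the span of $L^\perp\cap\Num(\overline X)$. So $P_j$ is independent of $j$ on all of $H^2_\crys$.

\smallskip\noindent\emph{Step 5: the contradiction.}
The coefficient of $j^{2n}$ in $v(A^{-j})$ is a nonzero rational multiple of the class of a point $z\in\overline Y$. By Step 4, $\int e^xv(\Phi^{-1}(\cO_z)^\vee)$ vanishes identically on $H^2_\crys$, and hence on $H^{1,1}$. But by \eqref{adj}, \eqref{exp} and (F1), for $x\in H^{1,1}$ we have
\[\int_Xe^xv(\Phi^{-1}(\cO_z)^\vee)\doteq\int_Y\bigl(\xi_x^n\cdot\Phi^H(\sigma^n)\bigr)[z]\doteq\overline\xi{}_x^{\,n}\ip\Phi^H(\sigma^n).\]
By \eqref{symbol} this is nonzero for general $x$.
\end{proof}

\section{An isomorphism of Galois representations}\label{s:iso}

For a linear combination $\lambda$ of classes in $N_X$, let
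\[\Gamma_m(\lambda)\colon H^{\leq m}(\overline X)\longrightarrow H^{\leq m}(\overline Y)\]
be the map $a\mapsto\Phi^H(e^\lambda a)$ followed by projection. It makes sense in Hodge, de Rham, crystalline and $\ell$-adic cohomology. In the last case we twist $H^i$ by $\Q_\ell(\lfloor i/2\rfloor)$, so that $\Gamma_m(\lambda)$ is Galois equivariant for $\lambda\in N_X$.

By Proposition~\ref{opp}, $Y$ is hyperk\"ahler with the same Betti numbers as $X$. So everything above also applies to $\Phi^{-1}$. We write $\Gamma'_m(\mu)$ for the corresponding maps from $Y$ to $X$.

\begin{prop}\label{ladic}
There are $\lambda\in N_X$ and $\mu\in N_Y$ such that $\Gamma_m(\lambda)$ and $\Gamma'_m(\mu)$ are isomorphisms on $\ell$-adic cohomology for every $m$.
\end{prop}

\begin{proof}
By Propositions~\ref{opp} and \ref{inv}, one of the following holds in Hodge cohomology.
\begin{enumerate}[(i)]
\item For every $m$, $\det\Gamma_m(\lambda)$ is a nonzero polynomial in $\lambda\in N_X\otimes\overline k$.
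\item For every $m$, $\Phi^H$ induces an isomorphism $H^{\geq4n-m}(\overline X)\to H^{\leq m}(\overline Y)$.
\end{enumerate}
The same alternative holds for $\Phi^{-1}$.

After a finite extension of $k$, spread out $X$, $Y$, $\mathcal P$ and line bundles generating $N_X$ and $N_Y$ over an integral scheme of finite type over $\F_p$. We keep the original groups $N_X$ and $N_Y$. Over a dense open subset the Hodge numbers are constant, both groups contain an ample class, and the two alternatives persist. Invertibility on $\ell$-adic cohomology can be checked on any geometric fiber, by smooth and proper base change. So we may pass to the fiber over a closed point of this subset.

By Lemma~\ref{MO}, crystalline cohomology is free over $W$ and reduces to de Rham cohomology. Filter de Rham cohomology by placing $\Fil^iH^d_\dR$ in level $2i-d$. Our maps preserve this filtration, and their graded maps are the ones on Hodge cohomology. So each alternative implies its analogue in crystalline cohomology, with $\lambda\in N_X\otimes W$.

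With coefficients in $K$, the second alternative implies the first. Indeed, an ample class $L\in N_X$ satisfies the hard Lefschetz theorem \cite{KM}, so it defines an action of $\mathrm{SL}_2$. Hence $e^{tL}H^{\leq m}$ tends to $H^{\geq4n-m}$ in the Grassmannian as $t\to\infty$. It follows that $\det\Gamma_m(tL)$ is not identically zero.

Since $K$ has characteristic zero, we can now choose $\lambda\in N_X$ and $\mu\in N_Y$ such that every composite $\Gamma'_m(\mu)\Gamma_m(\lambda)$ is invertible on $H^{\leq m}_\crys\otimes K$.

We use two theorems of Katz and Messing over finite fields \cite{KM}. The K\"unneth projectors are rational polynomials in Frobenius, the same in crystalline and $\ell$-adic cohomology. Also, the trace of an algebraic correspondence on each $H^i$ is rational and the same in both theories. Thus $\Gamma'_m(\mu)\Gamma_m(\lambda)$ is given by one algebraic cycle, of mixed codimension, in both theories, and its powers have the same traces. So it is invertible on $\ell$-adic cohomology. As $X$ and $Y$ have the same Betti numbers, both factors are invertible.
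\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The statements about $Y$ and its Hodge numbers are in Proposition~\ref{opp}. Take $\lambda$ as in Proposition~\ref{ladic}. With respect to $H^{\leq m}=H^{\leq m-1}\oplus H^m$, write
\[\Gamma_m(\lambda)=\begin{pmatrix}\Gamma_{m-1}(\lambda)&B\\C&D\end{pmatrix}.\]
All four blocks are Galois equivariant, and $\Gamma_m(\lambda)$ and $\Gamma_{m-1}(\lambda)$ are invertible. So
\[\gamma_m=D-C\,\Gamma_{m-1}(\lambda)^{-1}B\]
is a Galois equivariant isomorphism. Its source and target carry the same Tate twist, so it gives $H^m(\overline X,\Q_\ell)\cong H^m(\overline Y,\Q_\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeta}]
The zeta functions agree by Theorem~\ref{main} and the Lefschetz trace formula.

Over a finite field the K\"unneth projectors are algebraic, so $\Gamma_m(\lambda)$, $\Gamma'_m(\mu)$ and all their blocks are algebraic. The characteristic polynomial of $\Gamma'_m(\mu)\Gamma_m(\lambda)$ is rational, so $\Gamma_m(\lambda)^{-1}$ is algebraic by the Cayley--Hamilton theorem. Hence $\gamma_m$ is algebraic. So is $\gamma_m^{-1}$, which is the lower right block of $\Gamma_m(\lambda)^{-1}$. These classes are Galois invariant, and averaging represents them by rational cycles over $k$. Therefore $\sum_m\gamma_m$ is an isomorphism between the homological motives of $X$ and $Y$.
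\end{proof}

\end{document}
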